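\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
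\newcommand{\Frob}{\mathbf{F}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Fil}{\operatorname{Fil}}

\title{Dynamical degrees of K3 surface automorphisms\\
in positive characteristic\footnote{MSC(2020): 14J28, 14J50, 14G17, 11H56, 11R06.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Esnault, K.~Oguiso and X.~Yu asked how the Salem numbers arising from supersingular
K3 surfaces are related to those arising from nonprojective complex K3 surfaces.
We pass from either kind of automorphism to the other by changing an invariant hermitian
form at one real place and one finite place. For every Salem number, this determines
in terms of complex K3 surfaces, with finitely many exceptions, the characteristics in
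which it is the dynamical degree of a K3 surface automorphism. In particular, a Salem
number occurs in infinitely many characteristics if and only if it occurs on a complex
K3 surface, projective or not. It then occurs on the Fermat quartic in a set of
characteristics of positive density.
\end{abstract}

\section{Introduction}
The dynamical degree of an automorphism of a K3 surface is $1$ or a Salem number,
in every characteristic. The following question about these numbers comes from
H.~Esnault, K.~Oguiso and X.~Yu \cite[\S1]{EOY} and from S.~Brandhorst and
V.~Gonz\'alez-Alonso \cite{BG}.

\begin{question}\label{q}
Which Salem numbers are dynamical degrees of automorphisms of K3 surfaces in
characteristic $p$? How are they related to the dynamical degrees of automorphisms of
nonprojective complex K3 surfaces?
\end{question}

The first part is studied in \cite{BG}, and the second was posed in \cite{EOY} for
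numbers of degree $22$. We answer the question for every Salem number, outside a
finite set of primes depending on the number.

\subsection{Recent developments}
A \textit{Salem number} is a real algebraic integer $\lambda>1$ which is conjugate to
$\lambda^{-1}$ and whose remaining conjugates lie on the unit circle. Degree $2$ is
allowed. The \textit{dynamical degree} of a surface automorphism is its spectral radius
on $H^2$ in the compact K\"ahler case, and on the N\'eron--Severi group in the projective
case; the two agree when both are defined. We call $\lambda$ \textit{projectively}
(resp.\ \textit{nonprojectively}) \textit{realizable} if it is the dynamical degree of an
automorphism of a projective (resp.\ nonprojective) complex K3 surface. We call it
\textit{realizable in characteristic $p$} if it is the dynamical degree of an automorphism
of a K3 surface over an algebraically closed field of characteristic $p$. A monic
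polynomial with nonzero constant term is \textit{reciprocal} if its roots, counted with
multiplicity, are permuted by inversion.

The study of nonprojective realizability began with C.T.~McMullen \cite{Mc02} and
B.H.~Gross and McMullen \cite{GM}. It was carried through by local-global methods,
with the following outcome. We write $\Phi_l$ for the $l$-th cyclotomic polynomial and put
\[
\cC_{10}=\{1,\dots,12,14,15,16,18,21,22,24,28,30,36,42\},\qquad
\cC_{18}=\{1,2,3,4,6,12\}.
\]

\begin{theorem}[Bayer-Fluckiger--Taelman, Bayer-Fluckiger, Takada]\label{th:known}
A Salem number of degree $d$ with minimal polynomial $S$ is nonprojectively realizable
exactly in the following cases.
\begin{enumerate}
\item $d\in\{4,6,8,12,14,16,20\}$.
\item $d=22$, and $|S(1)|$ and $|S(-1)|$ are squares.
\item $d\in\{10,18\}$, and for some $l\in\cC_d$ and some prime $\ell$, the polynomials
$S$ and $\Phi_l$ have reciprocal irreducible factors in $\bZ_\ell[X]$ whose reductions
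modulo $\ell$ are not coprime.
\end{enumerate}
\end{theorem}

See \cite{Ba21,Ba22,Ta23} for (i), \cite{BT} for (ii), and \cite[Theorem 1.5]{Ta24}
for (iii). Every Salem number of degree $2$ is projectively realizable, on a Kummer
surface (\cite{Re}, \cite[\S4]{Mc02}). In higher degree, projective realizability
has been decided for individual numbers by computation \cite{Mc16,BG}.

In characteristic $p$ the Picard number can be $22$, and there are automorphisms of
positive entropy which do not lift to characteristic zero. Automorphisms whose dynamical
degree has degree $22$ were constructed in \cite{BC,EO,EOY,Sc16,Sh}, and they exist on
every supersingular K3 surface in odd characteristic \cite{Br16,Yu}. In these works the
Salem number is not prescribed. The method of \cite{BG} does start from a given Salem
number, but it treats one number and, as a rule, one prime at a time; it was applied to
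the smallest Salem number of each degree in characteristic $5$. Recently, G.~Martin and
G.~Mezzedimi \cite{MM} realized the smallest Salem number of degree $6$ on abelian
surfaces in a set of characteristics of positive density.

\subsection{Exchange of places}
Let $\phi$ be an automorphism of a nonprojective K3 surface $\Sigma$ with dynamical degree
$\lambda>1$, and let $S$ be the minimal polynomial of $\lambda$. The kernel of $S(\phi^*)$
in $H^2(\Sigma,\bQ)$ is a hermitian line for the extension
$\bQ(\lambda)/\bQ(\lambda+\lambda^{-1})$. Such a line is determined by its invariants at
the nonsplit places, and these are subject only to the product formula. The holomorphic
$2$-form singles out a real place $w$. Changing the invariant at $w$ turns the signature
$(3,19)$ into $(1,21)$. The product formula forces a second change, which we make at an
inert prime $\fp$. The result is the N\'eron--Severi lattice of a supersingular K3
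surface, together with an isometry.

We show that this isometry comes from an automorphism when $\fp$ is large. Conversely, we
show that for a fixed $\lambda$ of degree at least $4$ and for large $p$, every
automorphism in characteristic $p$ either lifts to characteristic zero or admits the
reverse exchange.

Several ingredients have precedents. Twisting an invariant form by an element of
$\bQ(\lambda+\lambda^{-1})$ is used throughout \cite{GM,Mc16}. Prescribing its invariants
place by place is the method of \cite{BT,Ba21}, and \cite[Theorem 1.3]{Ta24} describes the
effect of a change at the real place alone. Our estimate for roots is a variant of
McMullen's positivity test \cite{Mc16} and of \cite[Proposition 4.3]{Br20}. The period is
built from eigenvectors as in \cite{BG}, and the lifting argument extends one of J.~Jang
\cite{Ja}. For a projective K3 surface with complex multiplication, the exchange imitates
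reduction at an inert prime, which was studied by K.~Ito \cite{It}. A nonprojective
surface has no such reduction, and the exchange takes its place.

\subsection{Main results}

\begin{theorem}\label{th:main}
Let $\lambda$ be a Salem number with minimal polynomial $S$. For all but finitely many
primes $p$, the number $\lambda$ is realizable in characteristic $p$ if and only if
\begin{itemize}
\item[\textup{(a)}] $\lambda$ is projectively realizable, or
\item[\textup{(b)}] $\lambda$ is nonprojectively realizable and $S \bmod p$ has a
reciprocal irreducible factor.
\end{itemize}
\end{theorem}

Condition (b) is explicit by Theorem \ref{th:known}. We do not give a new description of
condition (a), and we do not decide what happens at the exceptional primes.

\begin{theorem}\label{th:fermat}
For a Salem number $\lambda$, the following conditions are equivalent.
\begin{enumerate}
\item $\lambda$ is projectively or nonprojectively realizable.
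\item $\lambda$ is realizable in characteristic $p$ for infinitely many $p$.
\item For all $p$ in a set of primes of positive density, $\lambda$ is the dynamical
degree of an automorphism of the Fermat quartic $x_0^4+x_1^4+x_2^4+x_3^4=0$ over
$\overline{\bF}_p$.
\end{enumerate}
Moreover, $\lambda$ is projectively realizable if and only if it is realizable in all but
finitely many characteristics.
\end{theorem}

Both theorems rest on a statement about characteristic polynomials on $H^2$. As in
\cite{Ta24}, a \textit{complemented Salem polynomial} is a polynomial $F=SC$ of degree
$22$, where $S$ is the minimal polynomial of a Salem number and $C$ is a product of
cyclotomic polynomials. We put $\Delta(F):=|\disc(S)\Res(S,C)|$.

\begin{theorem}\label{th:transfer}
Let $F=SC$ be a complemented Salem polynomial with $d:=\deg S\geq4$. Let $\kappa$ be an
algebraically closed field of characteristic $p\geq5$ with $p\nmid\Delta(F)$, and let $h$
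be an irreducible factor of $S\bmod p$. Consider the following conditions.
\begin{enumerate}
\item A K3 surface $Y$ over $\kappa$ has an automorphism with characteristic polynomial
$F$ which acts on $H^0(Y,\Omega^2_Y)$ by a root of $h$.
\item The factor $h$ is reciprocal, and a nonprojective complex K3 surface $\Sigma$ has
an automorphism with characteristic polynomial $F$.
\end{enumerate}
Then \textup{(i)} implies \textup{(ii)}, and it implies that $Y$ is supersingular of Artin
invariant $\deg(h)/2$. If $p^{\deg h}>(2/d)^d\Delta(F)$, then \textup{(ii)} implies
\textup{(i)}. In either direction, the new automorphism can be chosen so that
$H^2(\Sigma,\bZ_\ell)$ and $\NS(Y)\otimes\bZ_\ell$ are equivariantly isometric for every
prime $\ell\neq p$.
\end{theorem}

Combining this with Theorem \ref{th:known} gives the next result. Its second part concerns
the case considered in \cite{EOY}.

\begin{corollary}\label{cor:explicit}
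Let $\lambda$ be a Salem number of degree $d$ with minimal polynomial $S$.
\begin{enumerate}
\item Suppose that $d\in\{4,6,8,12,14,16,20\}$. If $p$ is large and $S\bmod p$ has a
reciprocal irreducible factor of degree $2\sigma$, then $\lambda$ is the dynamical degree
of an automorphism of a supersingular K3 surface of Artin invariant $\sigma$ in
characteristic $p$.
\item Suppose that $d=22$. Then $\lambda$ is realizable in some odd characteristic if and
only if $|S(1)|$ and $|S(-1)|$ are squares. In that case, for a prime $p\geq5$ with
$p\nmid\disc(S)$ and $p>11^{-11}|\disc(S)|^{1/2}$, it is realizable in characteristic $p$
if and only if $S\bmod p$ has a reciprocal irreducible factor.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:surfaces}
A real number $\lambda>1$ is the dynamical degree of an automorphism of a compact K\"ahler
surface if and only if, for infinitely many $p$, it is the dynamical degree of an
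automorphism of a smooth projective surface in characteristic $p$.
\end{corollary}

The article is arranged as follows. Section \ref{sec:chambers} contains preliminaries on
isometries and chambers, and the exchange of places is constructed in \S\ref{sec:exchange}.
In \S\ref{sec:transfer} we apply it to K3 surfaces and prove Theorem \ref{th:transfer}.
Section \ref{sec:lifting} deals with lifting to characteristic zero. The remaining results
are proved in \S\ref{sec:degrees}.

\section{Isometries and chambers}\label{sec:chambers}

\subsection{Lattices}
A \textit{lattice} is a free $\bZ$-module $L$ of finite rank with a nondegenerate symmetric
bilinear form $(\ ,\ )\colon L\times L\to\bZ$. We write $x^2:=(x,x)$, and call $x\in L$ a
\textit{root} if $x^2=-2$. The discriminant group is $A_L:=L^\vee/L$. A subscript $\ell$
denotes completion at the prime $\ell$.

The signature $(r,s)$ of an even unimodular lattice satisfies $r\equiv s\bmod 8$. There is
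a unique such lattice of signature $(3,19)$, the \textit{K3 lattice}. For an odd prime $p$,
a \textit{supersingular K3 lattice of Artin invariant $\sigma$} is an even lattice $N$ of
signature $(1,21)$ with $A_N\cong(\bZ/p\bZ)^{2\sigma}$. Necessarily $1\leq\sigma\leq10$,
for otherwise the form on $N$, or this form divided by $p$, would be even and unimodular.

\begin{notation}\label{nt:P}
Let $t$ be an isometry of a nondegenerate quadratic space $V$ over $\bQ$. Suppose that its
characteristic polynomial is $SC$, where $S$ is the minimal polynomial of a Salem number
$\lambda$ and $C$ is a product of cyclotomic polynomials. Then $V$ is the orthogonal sum of
$V_S:=\ker S(t)$ and $V_C:=\ker C(t)$. Choose real eigenvectors $x_+$ and $x_-$ for
$\lambda$ and $\lambda^{-1}$ with $(x_+,x_-)=1$. They are isotropic and span a hyperbolic
plane $P\subset V_S\otimes\bR$. The orthogonal projection $r_P$ of a vector $r$ to $P$
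satisfies
\[ r_P^2=2(r,x_+)(r,x_-). \]
\end{notation}

Since $S$ is irreducible, $V_S$ has no proper nonzero $t$-stable subspace. Hence
\begin{equation}\label{eq:rational}
\text{a vector of $V$ orthogonal to an eigenvector of $t$ in $V_S\otimes\bC$ lies in $V_C$.}
\end{equation}

\subsection{Invariant chambers}
In the situation of Notation \ref{nt:P}, let $\cH\subset V\otimes\bR$ be a $t$-stable
subspace of signature $(1,m)$ containing $P$. Let $L\subset V\cap\cH$ be a $t$-stable even
lattice, which need not span $\cH$. The hyperplanes orthogonal to the roots of $L$ are
locally finite in $\{x\in\cH\mid x^2>0\}$, and the components of their complement are the
\textit{chambers}. We define
\[ R(L):=\{r\in L\mid r^2=-2,\ r_P^2\leq0\}. \]
If $R(L)$ is orthogonal to $P$, then it is the root system of the negative definite lattice
$L\cap P^\perp$. Consider the condition
\begin{equation}\label{eq:Pos}
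\text{$R(L)$ is orthogonal to $P$ and has a $t$-stable system of positive roots.}\tag{Pos}
\end{equation}
It passes to $t$-stable sublattices. The following lemma is a form of
\cite[Theorem 2.2]{Mc16}.

\begin{lemma}\label{lem:chamber}
The isometry $t$ preserves a chamber if and only if $L$ satisfies \eqref{eq:Pos}. Suppose
that $t$ preserves the chamber $D$, and let $R^+$ be the set of roots in $R(L)$ which are
positive on $D$. Choose the common sign of $x_\pm$ so that they are positive on $D$.
If $y\in\cH\cap P^\perp$ is positive on $R^+$, then $x_++x_-+\varepsilon y\in D$ for all
small $\varepsilon>0$.
\end{lemma}
\begin{proof}
Suppose that $tD=D$, and take $z\in D$. As $\cH\cap P^\perp$ is negative definite,
$\lambda^{-j}t^{\pm j}z$ tends to a positive multiple of $x_\pm$ when $j\to\infty$. So a
root which is positive on $D$ is non-negative on both $x_+$ and $x_-$. It follows that every
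root in $R(L)$ is orthogonal to $x_+$ or $x_-$, and hence to $P$ by \eqref{eq:rational}.
The positive system $R^+$ is $t$-stable. Thus \eqref{eq:Pos} holds.

Conversely, assume \eqref{eq:Pos} with a $t$-stable positive system $R^+$, and let
$y\in\cH\cap P^\perp$ be positive on $R^+$. A root outside $R(L)$ has nonzero products of
the same sign with $x_+$ and $x_-$. By local finiteness, $x_++x_-+\varepsilon y$ lies in
a chamber $D'$ for small $\varepsilon>0$, and the roots positive on $D'$ are those in
$R^+\cup\{r\mid(r,x_+)>0\}$. This set is $t$-stable, and $t$ preserves each half of the
positive cone. So $tD'=D'$. If $R^+$ comes from an invariant chamber $D$, then $D$ and $D'$
lie in the same half and have the same positive roots, so $D=D'$.
\end{proof}

\section{Exchange of places}\label{sec:exchange}
In this section, $L$ is an even lattice with an isometry $t$, and $V:=L\otimes\bQ$.

\subsection{Twisting data}

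\begin{definition}
A \textit{twisting datum} for $(L,t)$ consists of
\begin{itemize}
\item an orthogonal decomposition $V=T\oplus M$ into $t$-stable subspaces;
\item a number field $E$ with a nontrivial involution $a\mapsto\bar a$ whose fixed field
$k$ is totally real;
\item a structure of one-dimensional $E$-vector space on $T$ such that
$(ax,y)=(x,\bar ay)$ and $t$ acts on $T$ as an element of $E$.
\end{itemize}
\end{definition}

\begin{notation}
Fix a twisting datum, and put $n:=[k:\bQ]$. There is a unique hermitian form
$\langle\ ,\ \rangle$ on $T$, linear in the first variable, with
$(x,y)=\Tr_{E/\bQ}\langle x,y\rangle$. For $x\in V$ with component $x_T\in T$, we put
\[ q(x):=\langle x_T,x_T\rangle\in k. \]
Note that $q(x)=0$ only if $x\in M$. Let $\fa(L)$ be the fractional ideal of $k$ generated
by $q(L)$. The norm of ideals is denoted by $\Nm$.

The space $T\otimes\bR$ is an orthogonal sum of planes $T_v$ indexed by the real places
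$v$ of $k$. The plane $T_v$ is hyperbolic if $v$ splits in $E$, and definite otherwise.
The component $x_v\in T_v$ of $x\in V$ satisfies $x_v^2=2v(q(x))$.
\end{notation}

A prime $p$ is \textit{good} if it is odd and unramified in $E$, and if
$L_p=(L_p\cap T_p)\oplus(L_p\cap M_p)$ with the first summand stable under $\cO_E$.
All but finitely many primes are good. Let $p$ be good, and let $\fp\mid p$ be a prime of $k$
which is inert in $E$. The $\fp$-component $L(\fp)$ of $L_p\cap T_p$ is an orthogonal summand
of $L_p$. It is free of rank one over the completion of $\cO_E$ at $\fp$. If $e$ is a
generator and $q(e)$ has valuation $j$, then
\begin{equation}\label{eq:disc}
L(\fp)^\vee/L(\fp)\cong\cO_E/\fp^j\cO_E,
\end{equation}
because $p$ is unramified in $E$.

Our main example is the \textit{Salem datum}. It is defined in the situation of Notation
\ref{nt:P} by $T=V_S$, $M=V_C$ and $E=\bQ(\lambda)$, with $\lambda$ acting as $t$ and
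$\bar\lambda=\lambda^{-1}$. Exactly one real place $v$ of $k$ splits in $E$, and for this
place $T_v=P$.

\begin{lemma}\label{lem:salem}
Suppose that $t$ has a complemented Salem polynomial $F=SC$ as its characteristic
polynomial, and take the Salem datum.
\begin{enumerate}
\item Every odd prime $p\nmid\Delta(F)$ is good. The inert primes $\fp\mid p$ of $k$
correspond to the reciprocal irreducible factors $h$ of $S\bmod p$, by
$\cO_E/\fp\cO_E\cong\bF_p[X]/(h)$. In particular $\Nm(\fp)^2=p^{\deg h}$.
\item $\Nm(\fa(L))^2\geq\Delta(F)^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). The polynomials $S$ and $C$ generate the unit ideal of $\bZ_p[X]$, which gives the
decomposition of $L_p$. Since $p\nmid\disc(S)$, the prime $p$ is unramified in $E$ and
$\bZ_p[\lambda]=\cO_E\otimes\bZ_p$. So the primes of $E$ above $p$ correspond to the
irreducible factors of $S\bmod p$. A prime is stable under the involution if and only if
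its factor is reciprocal.

(ii). Let $x\in L$. Since $C(t)$ annihilates $M$, every $g\in\bZ[X]$ satisfies
\[ \Tr_{E/\bQ}\bigl(g(\lambda)C(\lambda)q(x)\bigr)=(g(t)C(t)x,x)\in\bZ. \]
The dual of $\bZ[\lambda]$ for the trace form is $S'(\lambda)^{-1}\bZ[\lambda]$.
Hence $S'(\lambda)C(\lambda)\fa(L)\subset\cO_E$, and the assertion follows by taking norms
from $E$ to $\bQ$.
\end{proof}

\subsection{The exchange}

\begin{proposition}\label{prop:exchange}
Fix a twisting datum for $(L,t)$. Let $p$ be a good prime, $\fp\mid p$ an inert prime of
$k$, and $w$ a real place of $k$ which does not split in $E$. Let $\epsilon\in\{1,-1\}$,
and assume that $L(\fp)$ is not unimodular if $\epsilon=-1$. Then there exist
$c\in k^\times$ and a $t$-stable even lattice $L'$ of full rank in
$V':=(T,c\langle\ ,\ \rangle)\oplus M$ with the following properties.
\begin{enumerate}
\item For $\ell\neq p$, the lattice $L'_\ell$ is equivariantly isometric to $L_\ell$.
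The lattice $L'_p$ is equivariantly isometric to the one obtained from $L_p$ by multiplying
the form on $L(\fp)$ by $p^\epsilon$.
\item The definite plane $T_w$ has opposite signs in $V$ and $V'$. The other planes $T_v$
keep their signatures.
\item $L'\cap M=L\cap M$.
\item $\fa(L')=\fp^\epsilon\fa(L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Neither $\fp$ nor $w$ splits in $E$. By the existence theorem for elements with prescribed
Hilbert symbols \cite[71:19 and 71:19a]{OM}, there is $c\in k^\times$ which fails to be a
local norm from $E$ exactly at these two places. This gives (ii).

The element $p^\epsilon$ has odd valuation at the inert prime $\fp$, so $p^\epsilon/c$ is a
local norm there. For each finite place $u$ of $k$, we can therefore choose
$y_u\in(E\otimes_kk_u)^\times$ with
\[
c\,y_u\bar y_u=\begin{cases}p^\epsilon&\text{if $u=\fp$,}\\ 1&\text{if $u\neq\fp$.}\end{cases}
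\]
In an unramified extension every unit is the norm of a unit, so we may take $y_u$ to be a
unit for almost all $u$. Let $g_\ell\colon V_\ell\to V'_\ell$ be multiplication by
$(y_u)_{u\mid\ell}$ on $T_\ell$ and the identity on $M_\ell$. It commutes with $t$.
For almost all $\ell$, the prime $\ell$ is good and the $y_u$ with $u\mid\ell$ are units,
so that $g_\ell L_\ell=L_\ell$. Thus there is a unique finitely generated $\bZ$-submodule
$L'\subset V'$ with $L'_\ell=g_\ell L_\ell$ for all $\ell$, and it is $t$-stable.

Let $q'=cq$ be the function attached to $V'$. For $x\in V_\ell$, the $u$-component of
$q'(g_\ell x)$ is that of $q(x)$ multiplied by $c\,y_u\bar y_u$. This proves (i) and (iv).
By (i) and \eqref{eq:disc}, every $L'_\ell$ is integral and even; here we use that $p$ is
odd. Finally, $L'_\ell\cap M_\ell=g_\ell(L_\ell\cap M_\ell)=L_\ell\cap M_\ell$ for all
$\ell$, which gives (iii).
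\end{proof}

The next lemma says that an exchange at a large prime creates no root which could violate
\eqref{eq:Pos}.

\begin{lemma}\label{lem:roots}
In Proposition \ref{prop:exchange}, let $\epsilon=1$. Suppose that $t$ is as in Notation
\ref{nt:P}, that $L'$ has signature $(1,21)$, and that $P$ is contained in $M\otimes\bR$ or
is one of the planes $T_v$. If
\begin{equation}\label{eq:large}
\Nm(\fp)\Nm(\fa(L))>n^{-n},
\end{equation}
then $R(L')=R(L\cap M)$.
\end{lemma}
\begin{proof}
Let $r\in R(L')$, and write $r=\sum_vr_v+r_M$ according to the orthogonal decomposition
$V'\otimes\bR=\bigoplus_vT_v\oplus(M\otimes\bR)$. One summand contains $P$, and $P^\perp$ is
negative definite. Since $r_P^2\leq0$, every component of $r$ has non-positive square.
These squares add up to $-2$, so $\sum_v|v(q'(r))|\leq1$. The inequality of arithmetic and
geometric means gives
\[ |\Nm_{k/\bQ}(q'(r))|\leq n^{-n}. \]
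On the other hand $q'(r)\in\fp\fa(L)$. By \eqref{eq:large} we get $q'(r)=0$, that is,
$r\in L'\cap M=L\cap M$. For vectors in $M$, neither $r^2$ nor $r_P^2$ is affected by the
exchange. This proves the equality.
\end{proof}

\section{Complex and supersingular K3 surfaces}\label{sec:transfer}
From now on, $\kappa$ denotes an algebraically closed field of odd characteristic $p$.

\subsection{Torelli theorems}
We refer to \cite{Hu} for the standard facts on K3 surfaces. In particular, the K\"ahler
cone of a complex K3 surface and the ample cone of a K3 surface over $\kappa$ are chambers
for the roots of the N\'eron--Severi lattice. For a complex K3 surface $\Sigma$, let
$\Pi_\Sigma\subset H^2(\Sigma,\bR)$ be the positive definite plane whose complexification is
$H^{2,0}\oplus H^{0,2}$. The following proposition is due to McMullen \cite{Mc02,Mc11}; we
recall the argument.

\begin{proposition}\label{prop:complex}
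\begin{enumerate}
\item Let $\phi$ be an automorphism of a complex K3 surface $\Sigma$ with dynamical degree
greater than $1$. Then $t:=\phi^*$ is semisimple on $H^2(\Sigma,\bQ)$, its characteristic
polynomial is a complemented Salem polynomial $SC$, and $\NS(\Sigma)$ satisfies
\eqref{eq:Pos}. The surface $\Sigma$ is projective if and only if the eigenvalue of $t$ on
$H^{2,0}$ is a root of $C$.
\item Let $t$ be an isometry of the K3 lattice $\Lambda$ with a complemented Salem
polynomial $SC$ as its characteristic polynomial. Suppose that $V_S$ has signature
$(3,\deg S-3)$ and that $\Lambda\cap V_C$ satisfies \eqref{eq:Pos}. Then $t$ is induced by an
automorphism of a nonprojective K3 surface.
\end{enumerate}
\end{proposition}
\begin{proof}
(i). The isometry $t$ preserves $\Pi_\Sigma$ and the K\"ahler cone. So it has eigenvalues
$\lambda^{\pm1}$ on a hyperbolic plane $P\subset H^{1,1}(\Sigma,\bR)$, and the orthogonal
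complement of $P$ is a sum of two invariant definite subspaces. Hence $t$ is semisimple, and
Kronecker's theorem gives the shape of its characteristic polynomial. Lemma
\ref{lem:chamber} gives \eqref{eq:Pos}. If the eigenvalue on $H^{2,0}$ is a root of $C$, then
$V_S\subset\NS(\Sigma)\otimes\bQ$ contains a vector of positive square, and $\Sigma$ is
projective. Otherwise $V_S$ has three positive directions, and
$\NS(\Sigma)\subset V_C$ by \eqref{eq:rational}. Then $\NS(\Sigma)$ is negative definite, and
$\Sigma$ is not projective.

(ii). Exactly one of the planes $T_v$ of the Salem datum is positive definite. Let $\omega$
be an eigenvector of $t$ in its complexification. Then $\omega^2=0$ and
$(\omega,\bar\omega)>0$, so $\omega$ is the period of a marked K3 surface $\Sigma$. By
\eqref{eq:rational}, $\NS(\Sigma)=\Lambda\cap V_C$, which is negative definite. By Lemma
\ref{lem:chamber}, $t$ preserves a chamber in $H^{1,1}(\Sigma,\bR)$. After changing the
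marking by a sign and an element of the Weyl group, this chamber is the K\"ahler cone.
The global Torelli theorem now applies.
\end{proof}

Let $N$ be a supersingular K3 lattice of Artin invariant $\sigma$ for the prime $p$. Let
$\psi$ be the map on $A_N\otimes\kappa$ induced by the Frobenius of $\kappa$. A subspace
$K\subset A_N\otimes\kappa$ is \textit{strictly characteristic} if it is totally isotropic of
dimension $\sigma$, the space $K+\psi K$ has dimension $\sigma+1$, and
$\sum_i\psi^iK=A_N\otimes\kappa$. We use the crystalline Torelli theorem and the surjectivity
of the period map in the following form; see \cite{Og83} and \cite[\S3]{BG}.

\begin{theorem}[Ogus]\label{th:ogus}
Suppose that $p\geq5$. Let $t$ be an isometry of $N$ which preserves a chamber and a strictly
characteristic subspace. Then there exist a supersingular K3 surface $Y$ over $\kappa$, an
automorphism $f$ of $Y$, and an isometry $\NS(Y)\cong N$ under which $f^*$ corresponds to $t$.
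\end{theorem}

\subsection{From complex surfaces to supersingular surfaces}
Let $\phi$ be an automorphism of a complex K3 surface $\Sigma$ with dynamical degree greater
than $1$, and put $(\Lambda,t):=(H^2(\Sigma,\bZ),\phi^*)$. A twisting datum for $(\Lambda,t)$
is \textit{adapted} if
\begin{itemize}
\item $\Pi_\Sigma=T_w$ for a real place $w$ of $k$, and
\item $P$ is contained in $M\otimes\bR$ or is one of the planes $T_v$.
\end{itemize}
If $\Sigma$ is not projective, the Salem datum is adapted by Proposition
\ref{prop:complex} (i).

\begin{proposition}\label{prop:forward}
Suppose that $(\Lambda,t)$ has an adapted twisting datum. Let $p\geq5$ be a good prime, and
let $\fp\mid p$ be an inert prime of $k$ with $\Nm(\fp)\Nm(\fa(\Lambda))>n^{-n}$. Write
$\Nm(\fp)=p^\sigma$. Then there is a supersingular K3 surface $Y$ of Artin invariant $\sigma$
over $\kappa$ with an automorphism $f$ such that, equivariantly,
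\[ A_{\NS(Y)}\cong\cO_E/\fp\cO_E\quad\text{and}\quad
\NS(Y)_\ell\cong\Lambda_\ell\ \text{ for all $\ell\neq p$.} \]
In particular, $f$ and $\phi$ have the same characteristic polynomial.
\end{proposition}
\begin{proof}
The place $w$ does not split in $E$, because $T_w$ is definite. Apply Proposition
\ref{prop:exchange} to $\fp$ and $w$ with $\epsilon=1$, and call the resulting even lattice
$N$. The positive plane $T_w$ becomes negative, so $N$ has signature $(1,21)$. Since $\Lambda$
is unimodular, \eqref{eq:disc} shows that $A_N$ is a one-dimensional vector space over the
field $\bF:=\cO_E/\fp\cO_E$ with $p^{2\sigma}$ elements. Thus $N$ is a supersingular K3
lattice of Artin invariant $\sigma$.

As $M$ is orthogonal to $\Pi_\Sigma$, we have $\Lambda\cap M\subset\NS(\Sigma)$. So
$\Lambda\cap M$ satisfies \eqref{eq:Pos}. By Lemma \ref{lem:roots} the same holds for $N$,
and $t$ preserves a chamber of $N$ by Lemma \ref{lem:chamber}.

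It remains to find a period. Fix an embedding $\iota\colon\bF\to\kappa$. The space
$A_N\otimes\kappa$ is a direct sum of lines $K_i$, $i\in\bZ/2\sigma\bZ$, where $a\in\bF$ acts
on $K_i$ as $\iota(a)^{p^i}$. We have $\psi K_i=K_{i+1}$. The adjoint of $a$ for the
discriminant form is $\bar a=a^{p^\sigma}$, so $K_i$ is orthogonal to $K_j$ unless
$j=i+\sigma$. Therefore $K_0+\dots+K_{\sigma-1}$ is strictly characteristic. It is
$t$-stable, since $t$ acts on $A_N$ as an element of $\bF$. Theorem \ref{th:ogus} gives the
pair $(Y,f)$.
\end{proof}

\subsection{Crystalline cohomology}\label{ss:crys}
Let $W$ be the ring of Witt vectors of $\kappa$. Let $Y$ be a K3 surface over $\kappa$, and
let $H:=H^2_{\mathrm{cris}}(Y/W)$ with its Frobenius $\Frob$. We use the following facts;
see \cite{Og79,Li} for (C1).
\begin{itemize}
\item[(C1)] The module $H$ is a unimodular $W$-lattice of rank $22$, and $(\Frob x,\Frob y)$
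is $p^2$ times the Frobenius of $(x,y)$. In $H/pH=H^2_{\mathrm{dR}}(Y)$, the line
$\Fil^2=H^0(Y,\Omega_Y^2)$ is isotropic, and $\Fil^1$ is its orthogonal complement. By Mazur's
theorem, $\Fil^i$ is the image of $\{x\in H\mid\Frob x\in p^iH\}$ for $i=1,2$.
\item[(C2)] The first Chern class embeds $\NS(Y)$ isometrically in $H^{\Frob=p}$. Either $Y$
has finite height, or all slopes of $H$ are $1$. In the latter case $\NS(Y)$ has rank $22$
by the Tate conjecture \cite{Ch,MP,Ma}, and $Y$ is called \textit{supersingular}. Then
$\NS(Y)$ is a supersingular K3 lattice \cite{Ar}, and $\NS(Y)_p=H^{\Frob=p}$
\cite[Corollary 1.6]{Og79}.
\item[(C3)] An automorphism $f$ has the same characteristic polynomial $F\in\bZ[X]$ on $H$
and on $H^2_{\text{\'et}}(Y,\bQ_\ell)$, $\ell\neq p$, by the Lefschetz formula. It has finite
order on the orthogonal complement of $\NS(Y)$ in $H^2_{\text{\'et}}(Y,\bQ_\ell(1))$
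\cite{ES}. So if its dynamical degree $\lambda$ is greater than $1$, then $F=SC$ is a
complemented Salem polynomial with $S(\lambda)=0$.
\item[(C4)] The formal lifts of $Y$ over $W$ correspond to the isotropic direct summands
$\cL\subset H$ of rank one which reduce to $\Fil^2$. An automorphism extends to the lift if
and only if it preserves $\cL$. A line bundle extends if and only if its class is orthogonal
to $\cL$. See \cite[Proposition 1.12]{Og79} and \cite[\S2 and Lemma 3.1]{Ja}.
\end{itemize}

\begin{notation}\label{nt:crys}
Let $f$ be an automorphism of $Y$ with dynamical degree greater than $1$ and characteristic
polynomial $F=SC$, and suppose that $p\nmid\Delta(F)$. Put $t:=f^*$, $N:=\NS(Y)$ and
$V:=N\otimes\bQ$. Then $\dim V_S=\deg S$. Let $\alpha\in\kappa$ be the eigenvalue of $t$ on
$\Fil^2$. It is a root of exactly one of $S$ and $C$.

By Hensel's lemma, $H=\bigoplus_aH_a$, where $a$ runs over the roots of $F$ in $\kappa$ and
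$H_a$ is the $t$-stable summand which reduces to the generalized eigenspace for $a$. We have
$\Frob H_a\subset H_{a^p}$. The pairing between $H_a$ and $H_b$ is perfect if $ab=1$, and zero
otherwise. For a set $Z$ of roots, put $H_Z:=\bigoplus_{a\in Z}H_a$.
\end{notation}

\begin{lemma}\label{lem:crys}
In the situation of Notation \ref{nt:crys}, the following assertions hold.
\begin{enumerate}
\item Suppose that $\alpha$ is a root of an irreducible factor $h$ of $S\bmod p$. Then $h$ is
reciprocal, $Y$ is supersingular, and $A_N\cong\bF_p[X]/(h)$ with $t$ acting as $X$.
\item Suppose that $\alpha$ is a root of $C$ and that $Y$ is supersingular. Then the summand
$N_p\cap(V_S)_p$ of $N_p$ is unimodular.
\end{enumerate}
\end{lemma}
\begin{proof}
The line $\Fil^2$ lies in $H_\alpha/pH_\alpha$. So for $a\neq\alpha^{-1}$, the reduction of
$H_a$ lies in $\Fil^1$, and (C1) gives
\begin{equation}\label{eq:divisible}
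\Frob H_a\subset pH_{a^p}\qquad(a\neq\alpha^{-1}).
\end{equation}
If $a\neq\alpha^{\pm1}$, this applies to both $a$ and $a^{-1}$. The map $p^{-1}\Frob$ respects
the perfect pairing between $H_a$ and $H_{a^{-1}}$, and $H_a$ and $H_{a^p}$ have the same rank.
Hence $p^{-1}\Frob\colon H_a\to H_{a^p}$ is bijective.

Let $Z$ be a set of roots which is stable under $a\mapsto a^p$ and $a\mapsto a^{-1}$, and which
does not contain $\alpha$. Then $H_Z$ is unimodular and $p^{-1}\Frob$ is bijective on it. As
$\kappa$ is algebraically closed, we obtain
\begin{equation}\label{eq:unit}
H_Z=H_Z^{\Frob=p}\otimes_{\bZ_p}W,\quad\text{and $H_Z^{\Frob=p}$ is unimodular.}
\end{equation}
Taking for $Z$ the set of roots of $S$ and using (C2), we get (ii).

We now prove (i). Let $Z_0$ be the set of roots of $h$. The module $H_{Z_0}$ is contained in
the kernel of $S(t)$, which after inverting $p$ is spanned by the algebraic classes in $V_S$.
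So all slopes of $H_{Z_0}$ are $1$. Suppose that $\alpha^{-1}\notin Z_0$. Then $p^{-1}\Frob$
maps $H_{Z_0}$ into itself by \eqref{eq:divisible}, and it is bijective there because its
slopes are $0$. However, (C1) gives a lift $x\in H$ of a generator of $\Fil^2$ with
$\Frob x\in p^2H$. Its component $x_\alpha\in H_\alpha$ is nonzero modulo $p$, and
$p^{-1}\Frob x_\alpha\in pH_{Z_0}$. This is a contradiction. Hence $h$ is reciprocal.

We may now apply \eqref{eq:unit} to the complement $Z$ of $Z_0$. All slopes of
$H=H_{Z_0}\oplus H_Z$ are $1$, so $Y$ is supersingular. Take the Salem datum for $(N,t)$, and
let $\fp$ be the inert prime corresponding to $h$. By (C2), $N_p$ is the orthogonal sum of
$N(\fp)=H_{Z_0}^{\Frob=p}$ and the unimodular lattice $H_Z^{\Frob=p}$. Thus
$A_N\cong\cO_E/\fp^j\cO_E$ for some $j$, by \eqref{eq:disc}. Since $A_N$ is nonzero and is
annihilated by $p$, we have $j=1$.
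\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:transfer}}]
Assume (i). By Lemma \ref{lem:crys} (i), the factor $h$ is reciprocal, $Y$ is supersingular of
Artin invariant $\deg(h)/2$, and the discriminant group of $N=\NS(Y)$ is that of $N(\fp)$.
Here we use the Salem datum, and $\fp$ corresponds to $h$. The space $V_S$ has signature
$(1,d-1)$. Since $d\geq4$, some real place $w$ does not split in $E$, and $T_w$ is negative
definite. Apply Proposition \ref{prop:exchange} to $\fp$ and $w$ with $\epsilon=-1$. The result
is an even unimodular lattice $\Lambda$ of signature $(3,19)$, in which $V_S$ has signature
$(3,d-3)$. Since $f$ preserves the ample cone, $N$ satisfies \eqref{eq:Pos}, and so does
$\Lambda\cap V_C=N\cap V_C$. Proposition \ref{prop:complex} (ii) now gives (ii).

Conversely, assume (ii) and $p^{\deg h}>(2/d)^d\Delta(F)$. The Salem datum for $\Sigma$ is
adapted, with $n=d/2$. By Lemma \ref{lem:salem}, the prime $p$ is good and the inert prime
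$\fp$ corresponding to $h$ satisfies
\[ \Nm(\fp)^2\Nm(\fa(\Lambda))^2\geq p^{\deg h}\Delta(F)^{-1}>n^{-2n}. \]
Proposition \ref{prop:forward} yields a pair $(Y,f)$ with characteristic polynomial $F$ and
$A_N\cong\bF_p[X]/(h)$. As $h$ divides $S\bmod p$, the summand $N_p\cap(V_S)_p$ is not
unimodular. So $\alpha$ is a root of $S$ by Lemma \ref{lem:crys} (ii), and then it is a root of
$h$ by Lemma \ref{lem:crys} (i).

In both directions, the assertion on $\ell$-adic lattices is Proposition
\ref{prop:exchange} (i).
\end{proof}

\section{Lifting to characteristic zero}\label{sec:lifting}
This section treats the automorphisms not covered by Theorem \ref{th:transfer}. Jang \cite{Ja}
lifted automorphisms of K3 surfaces of finite height, and certain automorphisms of finite order
of supersingular K3 surfaces. An automorphism of positive entropy fixes no ample class, so we
first need a substitute for such a class.

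\begin{lemma}\label{lem:ample}
In the situation of Notation \ref{nt:crys}, suppose that $Y$ is supersingular and $p\geq23$.
Then there exist $z\in V_S$ and a $t$-fixed class $y\in N$ such that $z+y$ lies in the ample
cone, and either $y=0$ or $p\nmid y^2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:chamber}, $R(N)$ is a root system in the negative definite space $V_C$, and
its effective roots form a $t$-stable positive system $R^+$. If $R(N)$ is empty, put $y:=0$.

Otherwise, $t$ permutes the simple roots, of which there are at most $20$. Let $u$ be the sum of
the orbit of a simple root $r_0$, and let $j$ be the length of this orbit. Distinct simple roots
have non-negative product, so $(u,r)\geq-2$ for every simple root $r$. Since
$u^2=j(u,r_0)$ is negative, it is $-j$ or $-2j$. In particular $p\nmid u^2$. The class
$y_0:=-\sum_{r\in R^+}r$ is $t$-fixed and has product $2$ with every simple root. Put
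$y:=u+py_0$. It is $t$-fixed and positive on $R^+$, and $y^2\equiv u^2\bmod p$.

In both cases, Lemma \ref{lem:chamber} shows that $\varepsilon^{-1}(x_++x_-)+y$ lies in the
ample cone for small $\varepsilon>0$. This cone is open, so the first term can be replaced by a
nearby rational vector $z\in V_S$.
\end{proof}

\begin{proposition}\label{prop:lift}
In the situation of Notation \ref{nt:crys}, suppose that $p\geq23$. Then $(Y,f)$ lifts to a
projective K3 surface with an automorphism in characteristic zero if and only if $\alpha$ is a
root of $C$. In this case, $F$ is the characteristic polynomial of an automorphism of a
projective complex K3 surface.
\end{proposition}
\begin{proof}
Suppose that such a lift exists. Its generic fiber has characteristic polynomial $F$ by smooth
proper base change. It is defined, together with its automorphism, over a finitely generated
field, which we embed in $\bC$. This gives the last assertion. By Proposition
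\ref{prop:complex} (i), the eigenvalue on the $2$-form of the lift is a root of $C$. So is its
reduction $\alpha$.

Conversely, suppose that $\alpha$ is a root of $C$. If $Y$ has finite height, then $f$ is weakly
tame in the sense of \cite{Ja} because $p\geq23$, and a projective lift over $W$ exists by
\cite[Theorem 3.3]{Ja}. So let $Y$ be supersingular, and take $z$ and $y$ as in Lemma
\ref{lem:ample}.

Since $\deg C\leq20$, the roots of $C$ are roots of unity whose orders have no prime factor
greater than $19$. They lie in $W$, and distinct ones stay distinct modulo $p$. Moreover, $t$ is
semisimple on $H[1/p]=N\otimes W[1/p]$, because $V_C$ is definite. Hence $t$ acts on $H_\alpha$
as a scalar. Put
\[
H':=\begin{cases}H_\alpha&\text{if $\alpha\neq1$,}\\ H_1\cap y^\perp&\text{if $\alpha=1$.}\end{cases}
\]
This is a direct summand of $H$, and it is orthogonal to $z$ and $y$. Its reduction contains
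$\Fil^2$. Indeed, if $\alpha=1$ and $y\neq0$, then $H_1=Wy\oplus H'$ because $y^2$ is a unit, and
$y\bmod p$ lies in $\Fil^1=(\Fil^2)^\perp$ because $\Frob y=py$.

If $\alpha\neq\pm1$, then $H'$ is totally isotropic. If $\alpha=\pm1$, then $H'$ is unimodular,
so its quadric of isotropic lines is smooth over $W$. In either case, $\Fil^2$ lifts to an
isotropic direct summand $\cL\subset H'$ of rank one. It is $t$-stable and orthogonal to $z+y$.
By (C4), both $f$ and an ample line bundle, whose class is a multiple of $z+y$, extend to the
formal lift given by $\cL$. By Grothendieck's existence theorem, this lift is a projective
$W$-scheme and $f$ extends to an automorphism of it.
\end{proof}

\section{Dynamical degrees}\label{sec:degrees}

\subsection{Large characteristics}

\begin{lemma}\label{lem:spread}
The dynamical degree of an automorphism of a smooth complex projective surface is also that of
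an automorphism of a smooth projective surface over $\overline{\bF}_p$, for all but finitely many
$p$. If the first surface is a K3 surface, the second can be taken to be one.
\end{lemma}
\begin{proof}
Spread out the surface and its automorphism $\phi$ to a smooth projective family with a relatively
ample class $a$ over a finitely generated subring of $\bC$. This ring has a finite residue field of
characteristic $p$ for all but finitely many $p$. The dynamical degree equals
$\lim_j((\phi^j)^*a,a)^{1/j}$, so it is constant in the family. After inverting one more element,
a family whose generic fiber is a K3 surface has only K3 fibers.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:main}}]
Let $d$ be the degree of $\lambda$. If $d>22$, then $\lambda$ is not realizable on any K3 surface.
If $d=2$, then (a) holds and Lemma \ref{lem:spread} applies. So let $4\leq d\leq22$. There are only
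finitely many complemented Salem polynomials $F=SC$ for the given $S$. Let $p\geq23$ be a prime
such that $p\nmid\Delta(F)$ and $p^2>(2/d)^d\Delta(F)$ for all of them.

Suppose that $\lambda$ is the dynamical degree of an automorphism in characteristic $p$, and use
Notation \ref{nt:crys}. If $\alpha$ is a root of $C$, then (a) holds by Proposition
\ref{prop:lift}. If $\alpha$ is a root of $S$, then (b) holds by Theorem \ref{th:transfer}.

Conversely, suppose that (b) holds. A reciprocal irreducible factor of $S\bmod p$ has even degree
by Lemma \ref{lem:salem} (i), so the inequality in Theorem \ref{th:transfer} is satisfied. Hence
$\lambda$ is realizable in characteristic $p$. If (a) holds, we apply Lemma \ref{lem:spread} after
excluding finitely many more primes.
\end{proof}

\begin{remark}
Only the last step of this proof excludes a set of primes which is not explicit. Thus, if
$\lambda$ is not projectively realizable, the criterion holds for all $p$ satisfying the conditions
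stated in the first paragraph of the proof.
\end{remark}

\begin{example}
The smallest Salem numbers of degrees $14$, $16$ and $20$ are not projectively realizable
\cite{Mc16}, but they are nonprojectively realizable by Theorem \ref{th:known}. Each of them is
therefore realizable in a large characteristic $p$ exactly when its minimal polynomial has a
reciprocal irreducible factor modulo $p$. On the other hand, Bayer-Fluckiger \cite[\S26]{Ba22}
found a Salem number of degree $18$ which occurs on no complex K3 surface. It is realizable in at
most finitely many characteristics.
\end{example}

\subsection{The Fermat quartic}
A projective K3 surface need not have an adapted twisting datum, but it acquires one after a small
deformation.

\begin{lemma}\label{lem:deform}
Let $\phi$ be an automorphism of a complex K3 surface $\Sigma$ with dynamical degree greater than
$1$. Then there is an automorphism of a complex K3 surface $\Sigma'$ which has the same
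characteristic polynomial and admits an adapted twisting datum.
\end{lemma}
\begin{proof}
If $\Sigma$ is not projective, we take $\Sigma'=\Sigma$ with the Salem datum. Suppose that $\Sigma$
is projective. Put $V:=H^2(\Sigma,\bQ)$ and $t:=\phi^*$, and let $\omega$ span $H^{2,0}$. The
eigenvalue $\zeta$ of $t$ on $\omega$ is a root of unity, say of order $m$. Put
$U:=\ker\Phi_m(t)\subset V_C$.

The automorphism $\phi$ acts on the universal deformation of $\Sigma$. The period map identifies
the base equivariantly with a neighborhood of $[\omega]$ in the period domain. So if a period
$\omega'$ is close to $\omega$ and is an eigenvector of $t$, then the corresponding fiber $\Sigma'$
has an automorphism inducing $t$. We choose $\omega'$ and a subspace $T\subset U$ as follows.

\smallskip
\noindent\textit{Case \textup{I}: $m\leq2$.}
The plane $\Pi_\Sigma$ lies in $U\otimes\bR$. Choose a rational plane $T\subset U$ such that
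$T\otimes\bR$ is close to $\Pi_\Sigma$, and an isotropic vector $\omega'\in T\otimes\bC$ close to
$\omega$. The positive definite binary form on $T$ is a multiple of the norm form of an imaginary
quadratic field $E$. This makes $T$ a hermitian line over $E$, on which $t$ acts as $\pm1$.

\smallskip
\noindent\textit{Case \textup{II}: $m\geq3$.}
The space $U$ is a vector space over $E:=\bQ(\zeta)$, with $\zeta$ acting as $t$. The projection
from $U\otimes\bR$ to the $\zeta$-eigenspace in $V\otimes\bC$ is surjective, and this eigenspace is
totally isotropic. Choose $x\in U$ whose projection $\omega'$ is close to $\omega$, and put $T:=Ex$.
Then $\omega'$ is a period and lies in $T\otimes\bC$. The form on $T$ is nonzero because
$(\omega',\bar\omega')>0$. Its radical is an $E$-subspace, so it is nondegenerate.

\smallskip
In both cases $\Pi_{\Sigma'}$ is one of the planes $T_v$, and $M:=T^\perp$ contains $V_S$. So the
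datum is adapted for $\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:fermat}}]
It is clear that (iii) implies (ii), and (ii) implies (i) by Theorem \ref{th:main}. Assume (i). By
Lemma \ref{lem:deform}, $\lambda$ is the dynamical degree of an automorphism with an adapted
twisting datum. Let $\widetilde E\subset\bC$ be the Galois closure of $E(\sqrt{-1})$. Consider the
unramified primes $p$ whose Frobenius class in $\operatorname{Gal}(\widetilde E/\bQ)$ is that of
complex conjugation. They have positive density by the Chebotarev theorem, and they satisfy
$p\equiv3\bmod4$. Complex conjugation interchanges the two embeddings of $E$ above $w$ and fixes
their common restriction to $k$. Hence $k$ has a prime $\fp\mid p$ of degree one which is inert in
$E$.

For all large $p$ in this set, Proposition \ref{prop:forward} realizes $\lambda$ on a supersingular
K3 surface of Artin invariant $1$ over $\overline{\bF}_p$. Such a surface is unique up to isomorphism
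\cite{Og79}, and for $p\equiv3\bmod4$ the Fermat quartic is one (see \cite[\S2]{Sc12}). This proves
(iii).

For the last assertion, one direction is Lemma \ref{lem:spread}. For the other, apply Theorem
\ref{th:main} to a large prime $p$ which splits completely in $\bQ(\lambda)$. No prime of
$\bQ(\lambda+\lambda^{-1})$ above $p$ is inert in $\bQ(\lambda)$, so (b) fails and (a) must hold.
\end{proof}

\subsection{Degree $22$}
In degree $22$, the condition in Theorem \ref{th:known} (ii) is necessary in every odd
characteristic. This follows from a known parity argument; compare \cite{GM,BT}, and \cite{EJ} for
the analogous statement on Frobenius.

\begin{lemma}\label{lem:parity}
Let $t$ be an isometry of an even unimodular lattice $L$ over a discrete valuation ring $\cO$ of
characteristic zero. If $\det(1-t)\neq0$, then its valuation is even.
\end{lemma}
\begin{proof}
The adjoint of $1-t$ is $-t^{-1}(1-t)$. Since $L$ is unimodular, the formula
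$\beta(x,y):=((1-t)^{-1}x,y)\bmod\cO$ defines a perfect pairing on $L/(1-t)L$. For $x\in L$ and
$z:=(1-t)^{-1}x$, we have $(z,x)=z^2-(z,tz)=x^2/2\in\cO$. So $\beta$ is alternating, and
$L/(1-t)L$ has even length. This length is the valuation of $\det(1-t)$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:explicit}}]
Assertion (i) follows from Theorems \ref{th:known} and \ref{th:transfer}. Let $d=22$, and suppose
that $\lambda$ is the dynamical degree of an automorphism $f$ of a K3 surface $Y$ in odd
characteristic $p$. Then $Y$ is supersingular and $f$ has characteristic polynomial $S$. The lattices
$\NS(Y)_\ell$ for $\ell\neq p$ and the $W$-lattice $H$ are even and unimodular. Applying Lemma
\ref{lem:parity} to $\pm f^*$ on these lattices, we see that $S(1)$ and $S(-1)$ have even valuation at
every prime. So $|S(1)|$ and $|S(-1)|$ are squares.

Conversely, if they are squares, then $\lambda$ is nonprojectively realizable by Theorem
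\ref{th:known}. It is therefore realizable in infinitely many characteristics by Theorem
\ref{th:fermat}. The last assertion is Theorem \ref{th:transfer} for $F=S$: in this case
$\Delta(F)=|\disc(S)|$, and the eigenvalue on the $2$-form is always a root of $S$.
\end{proof}

\subsection{Other surfaces}

\begin{proof}[Proof of Corollary \textup{\ref{cor:surfaces}}]
We use the classification of surfaces with an automorphism of dynamical degree greater than $1$
(\cite{Ca} for compact K\"ahler surfaces, \cite{BC} for projective surfaces in any characteristic).
Such a surface is rational, or its minimal model is a torus (an abelian surface in the projective
case), a K3 surface or an Enriques surface. In the nonrational case the automorphism descends to the
minimal model, with the same dynamical degree.

Suppose further that the characteristic is not $2$. An automorphism of a torus, composed with a
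translation so that it fixes the origin, induces an automorphism of the Kummer surface. An
automorphism of an Enriques surface lifts to the K3 cover. Neither operation changes the dynamical
degree. So in the nonrational case, the dynamical degree is that of a K3 surface automorphism over the
same field.

Suppose that $\lambda$ comes from a compact K\"ahler surface. If the surface is rational, we apply
Lemma \ref{lem:spread}. Otherwise $\lambda$ comes from a complex K3 surface, and we apply Theorem
\ref{th:fermat}.

Conversely, suppose that $\lambda$ occurs in infinitely many characteristics. If one of the surfaces
is rational, then $\lambda$ is the spectral radius of an element of the Weyl group attached to a blowup
of the plane, by Nagata's theorem \cite{Na}. Every such spectral radius is the dynamical degree of an
automorphism of a complex rational surface, by Uehara's theorem \cite{Ue}. If none of the surfaces is
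rational, then $\lambda$ is realizable on K3 surfaces in infinitely many characteristics. It then comes
from a complex K3 surface by Theorem \ref{th:fermat}.
\end{proof}

\end{document}
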